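\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Lorentz Invariance Determines the Stochastic Motion of an Open Bosonic String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic mechanics of an open bosonic string is known to reproduce first quantization when its diffusion constants are adjusted for that purpose. We prove that Lorentz invariance leaves no other choice. The noise may at first depend on the mode, the direction, the shape of the string and its longitudinal momentum. The Poincar\'e algebra forces it to be white along the string, with one constant strength. More generally, among all local functionals of the probability density, of any derivative order, only the Fisher information and a classical potential can be added to the energy without losing a conserved boost. The linearity of the wave equation and the equality of Planck's constant for all modes are thus derived instead of assumed.
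\end{abstract}

\maketitle

\section{Introduction}

In string theory, consistency fixes quantities that elsewhere have to be put in by hand. The oldest example is the Lorentz algebra in the light-cone gauge, which selects both the dimension of space-time and the mass of the ground state \cite{GGRT,GSW}. Nelson's stochastic mechanics \cite{Nelson} is in the opposite situation. It obtains the Schr\"odinger equation from a diffusion, but only after the noise has been given just the right covariance for every degree of freedom.

Santos and Escobar \cite{SE} brought the two subjects together. They gave each normal mode of the open string a diffusion constant $\nu_n$, and found that the usual wave equation results if $\nu_0=\alpha'$ and $\nu_n=2\alpha'$ for $n\geq1$, where $\alpha'$ is the Regge slope. They then carried the quantum Lorentz algebra over to stochastic Poisson brackets and recovered $D=26$. In that argument the noise is chosen so as to match the quantum theory. It remains open whether other noises, which lead to nonlinear wave equations, also give relativistic strings.

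The corresponding question for particles has been approached in several ways. Dohrn and Guerra \cite{DG} allowed the covariance of the noise to differ from the kinetic metric, and imposed a compatibility condition between the two in order to reach the Schr\"odinger equation. Hall and Reginatto \cite{HR} and Parwani \cite{Parwani} characterized the quantum term in the energy, which is the Fisher information, by axioms that include separability and a limit on the number of derivatives. Dunkley \cite{Dunkley} characterized it, and obtained a common Planck constant, among first-derivative functionals by demanding linearity. Svetlichny \cite{Svet} treated arbitrary derivative order and derived linearity from the separation property for identical particles. Parwani also suggested, on heuristic grounds, that Lorentz invariance may be the symmetry that protects linearity \cite{Parwani}.

Here we prove a statement of this last kind for the string. We do not assume linearity, separability, isotropy or a bound on the derivative order. The reason it can be done is that the boost generators $M^{i-}$ are quadratic in the momenta, and a conservation law of this type turns out to be very restrictive. A related effect was noticed by Salcedo \cite{Salcedo}, who found that in hybrid classical-quantum ensembles the kinetic energy of a free subsystem need not be conserved.

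The plan is the following. Section II sets up stochastic mechanics with an arbitrary noise, and classifies all the local corrections to a classical ensemble that preserve a quadratic conserved quantity. This classification is our main tool and, as far as we know, is new. In section III we apply it to the string with any finite number of modes. We then show that the noise is still determined if the algebra is required only in the limit of infinitely many modes, and find when the whole algebra closes. Section IV summarizes the results and their limits.

\section{Stochastic Mechanics}

\subsection{Nelson's approach with an arbitrary noise}

Take a system with coordinates $y^a$ and Lagrangian $\frac12|\dot y|^2-V(y)$, and let it diffuse according to the It\^o equation
\begin{equation}
dy=v_+\,d\tau+dw\;,\qquad \langle dw^a\rangle=0\;,\qquad
\langle dw^a\,dw^b\rangle=h^{ab}(y)\,d\tau\;.
\end{equation}
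Here $h$ is any smooth, symmetric, non-negative matrix. Nelson's choice is $h=\hbar\,\mathbf 1$. If $\rho$ is the probability density and $v_-$ the backward drift, the current velocity $v=\frac12(v_++v_-)$ and the osmotic velocity $u=\frac12(v_+-v_-)$ obey
\begin{equation}
\partial_\tau\rho=-\nabla\cdot(\rho v)\;,\qquad
u^a=\frac{1}{2\rho}\,\partial_b(h^{ab}\rho)\;.
\label{kin}
\end{equation}

\subsection{Stochastic variational principle}

We take the dynamics from the action of Guerra and Morato \cite{GM,DG}, since it provides a canonical structure for every $h$. Its Lagrangian is the average of $\frac12v_+\cdot v_--V=\frac12|v|^2-\frac12|u|^2-V$. Imposing the continuity equation with a multiplier $S$ and varying $v$ gives $v=\nabla S$. What remains is a Hamiltonian system with
\begin{equation}
{\cal H}=\int\rho\left(\tfrac12|\nabla S|^2+V\right)+\frac12\int\rho|u|^2\;,
\qquad
\{F,G\}=\int\left(\frac{\delta F}{\delta\rho}\frac{\delta G}{\delta S}
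-\frac{\delta F}{\delta S}\frac{\delta G}{\delta\rho}\right).
\end{equation}
An ensemble will mean a smooth pair $(\rho,S)$ with $\rho>0$ and $\int\rho=1$. We assume throughout enough decay for the integrals to converge and for boundary terms to vanish.

From now on we write $q$ for the coordinates and $\xi$ for their momenta. For a symmetric matrix $K(q)$ and a phase-space function $f(q,\xi)$ we put $K(\xi)=\xi\cdot K\xi$, $\Delta_K=\nabla\cdot K\nabla$, and
\begin{equation}
C_f=\int\rho\,f(q,\nabla S)\;,\qquad
I_K=\frac12\int\nabla\sqrt\rho\cdot K\nabla\sqrt\rho\;,\qquad
\frac{\delta I_K}{\delta\rho}=-\frac{\Delta_K\sqrt\rho}{2\sqrt\rho}\;.
\end{equation}
The $C_f$ are the classical observables, with $\{C_f,C_g\}=C_{\{f,g\}}$ \cite{Hall}, and $I_K$ is a Fisher information. By (\ref{kin}) the noise contributes to the energy the amount
\begin{equation}
\frac12\int\rho|u|^2=I_{h^2}+\int\rho\,w_h\;,\qquad
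w_h=\tfrac18|{\rm div}\,h|^2-\tfrac14\nabla\cdot(h\,{\rm div}\,h)\;.
\label{osm}
\end{equation}

We shall also use the correspondence of Guerra and Marra \cite{Marra}. Let $f=\frac12K(\xi)+T(q)\cdot\xi+c(q)$ and $\psi=\sqrt\rho\,e^{iS/\hbar}$, with $\hbar>0$. Then
\begin{equation}
C_f+\hbar^2I_K=\langle\psi,\hat f\psi\rangle\;,\qquad
\hat f=-\frac{\hbar^2}{2}\Delta_K-i\hbar\left(T\cdot\nabla+\tfrac12\nabla\cdot T\right)+c\;,
\label{corr}
\end{equation}
and the bracket of two such functionals is $\langle\psi,[\hat f,\hat g]\psi\rangle/i\hbar$.

\subsection{Conserved quantities quadratic in the momenta}

Consider two Poisson commuting functions
\begin{equation}
f_A=\tfrac12A(\xi)+V_A(q)\;,\qquad f_B=\tfrac12B(\xi)+V_B(q)\;,
\end{equation}
with smooth coefficients on a connected open set $\Omega\subset\mathbb R^m$. The cubic part of their bracket gives $\{A(\xi),B(\xi)\}=0$. We assume the following.
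\begin{itemize}
\item[(H1)] At every point, $A$ is non-negative and has rank at least two, and no non-zero vector is annihilated by both $A$ and $B$.
\item[(H2)] At every point of a dense open set $\Omega_0$, $B$ is not a multiple of $A$.
\item[(H3)] The operators $\Delta_A$ and $\Delta_B$ commute.
\end{itemize}

Call a functional \emph{local} if it is the integral of a smooth function of $q$, of $\rho>0$ and of finitely many derivatives of $\rho$. Examples are (\ref{osm}), the same expression with a noise that depends on $\rho$ and its derivatives, a thermal term $\int\rho\ln\rho$, and information measures of higher order. Let $Q_A$ and $Q_B$ be local, with variational derivatives $U_A$ and $U_B$. Writing $X=A\nabla S$ and $Y=B\nabla S$, we have
\begin{equation}
\{C_{f_B}+Q_B,\,C_{f_A}+Q_A\}=\int\rho\,(X\cdot\nabla U_B-Y\cdot\nabla U_A)\;.
\label{br}
\end{equation}
Since $S$ is arbitrary, this vanishes for all ensembles if and only if
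\begin{equation}
L_AU_B=L_BU_A\;,\qquad L_K=\nabla\cdot\rho K\nabla\;.
\label{main}
\end{equation}
The density and its derivatives can be prescribed freely at a point. Hence (\ref{main}) is an identity in these variables, and it holds whether or not $\rho$ is normalized.

We solve (\ref{main}) by examining perturbations of short wavelength, an idea familiar from tests of integrability \cite{ZS}. The symbol of a differential operator is its part of highest order with $\partial$ replaced by $\xi$. If $L$ and $M$ have orders $l$ and $l'$ and symbols $\sigma_L$ and $\sigma_M$, then $[L,M]$ has order at most $l+l'-1$, with symbol $\{\sigma_M,\sigma_L\}$ at that order. In such brackets the derivatives in $q$ act also on $\rho(q)$.

\medskip
\emph{First step.} Suppose that $U_A$ or $U_B$ depends on $\rho$, and let $k\geq0$ be the highest order of derivative that occurs in either. Their linearizations $U_A'$ and $U_B'$ are differential operators of order at most $k$. They are formally symmetric, because they are second variations. Their symbols of order $k$, $u_A$ and $u_B$, do not both vanish identically over $\Omega_0$. Linearizing (\ref{main}) in the direction $\phi$ gives
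\begin{equation}
(L_AU_B'-L_BU_A')\,\phi=-\nabla\cdot\left[\phi\,(A\nabla U_B-B\nabla U_A)\right].
\label{lin}
\end{equation}
The right-hand side has order at most one in $\phi$. At order $k+2$ we therefore find $A(\xi)u_B=B(\xi)u_A$.

A non-negative form of rank at least two cannot vanish on a hyperplane, so $A(\xi)$ is an irreducible real polynomial. On $\Omega_0$ it does not divide $B(\xi)$. It must then divide $u_A$, and
\begin{equation}
u_A=A(\xi)\,g/\rho\;,\qquad u_B=B(\xi)\,g/\rho\;.
\label{g}
\end{equation}
Here $g\not\equiv0$ is a homogeneous polynomial in $\xi$ of degree $k-2$, whose coefficients are smooth functions of $q\in\Omega_0$, of $\rho$ and of its derivatives. In particular, \emph{a solution that depends on $\rho$ has $k\geq2$}.

\medskip
\emph{Second step.} Subtract from the operator identity (\ref{lin}) its adjoint. This shows that $[L_A,U_B']-[L_B,U_A']$ has order at most one, so its symbol of order $k+1$ vanishes. Inside brackets we abbreviate $A(\xi)$ and $B(\xi)$ to $A$ and $B$. Using $\{A,B\}=0$,
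\begin{equation}
0=\{\rho A,Bg/\rho\}-\{\rho B,Ag/\rho\}=B(\xi)\{A,g\}-A(\xi)\{B,g\}\;.
\label{sub}
\end{equation}
The terms of (\ref{sub}) in which $g$ is differentiated with respect to $q$ are $-2\,t\cdot\nabla g$, where
\begin{equation}
t=B(\xi)A\xi-A(\xi)B\xi=-\tfrac12A(\xi)^2\,\partial_\xi\frac{B(\xi)}{A(\xi)}\;.
\end{equation}
By (H2), $t$ is a non-zero polynomial in $\xi$ at every point of $\Omega_0$.

Suppose that $g$ depends on the derivatives $\rho_\beta=\partial^\beta\rho$ up to the order $|\beta|=l\geq0$ and no further. Derivatives of order $l+1$ then enter (\ref{sub}) only through $t\cdot\nabla g$, and they do so linearly. Shift each of them by the corresponding monomial in an arbitrary vector $\eta$. As (\ref{sub}) is an identity,
\begin{equation}
(t\cdot\eta)\sum_{|\beta|=l}\frac{\partial g}{\partial\rho_\beta}\,\eta^\beta=0\;.
\end{equation}
The first factor is a non-zero polynomial in $(\xi,\eta)$, so the second vanishes. This contradicts the choice of $l$. Hence $g=g(q,\xi)$ does not depend on $\rho$.

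\medskip
\emph{Third step.} Take $S$ and $\phi$ with compact support in $\Omega_0$, and differentiate (\ref{br}) twice with respect to $\rho$ in the direction $\phi$. With $\chi=-\nabla\cdot(\rho X)$, the first term gives
\begin{equation}
2\int\phi\,X\cdot\nabla(U_B'\phi)+\int\chi\,U_B''(\phi,\phi)\;.
\end{equation}
The third variation of $Q_B$ is symmetric, so the last integral equals $\int\phi\,U_B''(\chi,\phi)$. The whole expression is then the quadratic form in $\phi$ of the symmetric operator
\begin{equation}
[X\cdot\nabla,U_B']-U_B'\circ(\nabla\cdot X)+U_B''(\chi,\,\cdot\,)\;,
\label{T}
\end{equation}
which has order at most $k$. Its last term is the derivative of $U_B'$ in the direction $\chi$. By the second step, $u_B$ depends on $\rho$ only through the factor $1/\rho$. The three terms of (\ref{T}) therefore have the symbols
\begin{equation}
\frac{\{Bg,X\cdot\xi\}}{\rho}-\frac{X\cdot\nabla\rho}{\rho}\,u_B\;,\qquad
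-(\nabla\cdot X)\,u_B\;,\qquad
\left(\frac{X\cdot\nabla\rho}{\rho}+\nabla\cdot X\right)u_B\;,
\end{equation}
whose sum is $\{Bg,X\cdot\xi\}/\rho$. The second term of (\ref{br}) is treated in the same way. Symmetric operators with the same quadratic form are equal, so $\{Bg,X\cdot\xi\}=\{Ag,Y\cdot\xi\}$.

Now apply the canonical transformation $\xi\to\xi+s\nabla S$ to $\{A,B\}=0$. The term linear in $s$ reads $\{B,X\cdot\xi\}=\{A,Y\cdot\xi\}$. We are left with
\begin{equation}
B(\xi)\,\{g,X\cdot\xi\}=A(\xi)\,\{g,Y\cdot\xi\}\;.
\label{last}
\end{equation}

Choose $S$ so that at a given point its gradient vanishes and its Hessian is $\eta\otimes\eta$. Then (\ref{last}) becomes $(t\cdot\eta)(\eta\cdot\partial_\xi g)=0$. Thus $g$ is independent of $\xi$, which means that $k=2$. For general $S$, (\ref{last}) now says $B(\xi)\,X\cdot\nabla g=A(\xi)\,Y\cdot\nabla g$. By (H2) this gives $A\nabla g=B\nabla g=0$, and by (H1) $\nabla g=0$ on $\Omega_0$. The relation $u_A=A(\xi)g/\rho$ extends $g$ smoothly to $\Omega$, since $A$ never vanishes. As $\Omega$ is connected, $g$ is a constant.

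\medskip
\emph{Fourth step.} Put $r=\sqrt\rho$. The identity $L_K(\varphi/r)=r\Delta_K\varphi-\varphi\Delta_Kr$ gives
\begin{equation}
L_A\frac{\delta I_B}{\delta\rho}-L_B\frac{\delta I_A}{\delta\rho}
=-\tfrac12\,r\,[\Delta_A,\Delta_B]\,r=0\;,
\end{equation}
so the pair $(I_A,I_B)$ is a solution. It has $g=-\frac14$. Equation (\ref{main}) is linear in $(Q_A,Q_B)$, and subtracting $\kappa(I_A,I_B)$ with $\kappa=-4g$ leaves a solution with no derivatives of order two or more. By the first step this remainder has variational derivatives $W_A(q)$ and $W_B(q)$ that do not depend on $\rho$ at all. For these, (\ref{main}) holds for every $\rho$ exactly when $A\nabla W_B=B\nabla W_A$. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{Under (H1)--(H3), the functionals $C_{f_A}+Q_A$ and $C_{f_B}+Q_B$, with $Q_A$ and $Q_B$ local, Poisson commute if and only if}
\begin{equation}
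Q_A=\kappa I_A+\int\rho\,W_A\;,\qquad Q_B=\kappa I_B+\int\rho\,W_B\;,\qquad
A\nabla W_B=B\nabla W_A\;,
\label{res1}
\end{equation}
\emph{for one real constant $\kappa$ and two functions $W_A(q)$, $W_B(q)$.}

\medskip
Additive constants have been absorbed in $W_A$ and $W_B$.

\section{Stochastic Motion of a String}

In the light-cone gauge the open string is described by $p^+>0$, its conjugate $x^-$, and the $D-2$ transverse fields $x^i=\sum_{n\geq0}x_n^i\cos n\sigma$, with $0\leq\sigma\leq\pi$ \cite{GGRT,GSW}. The variables defined by
\begin{equation}
x_0^i=\sqrt{2\alpha'}\,y_0^i\;,\qquad x_n^i=2\sqrt{\alpha'}\,y_n^i\quad(n\geq1)
\label{scale}
\end{equation}
are oscillators of unit mass, with momenta $\xi_n^i$ and Hamiltonian
\begin{equation}
H=\frac12\sum_{n}\left(\xi_n\cdot\xi_n+n^2\,y_n\cdot y_n\right).
\end{equation}
We use units with $2\alpha'=1$, so that $x^+=p^+\tau$, and restore $\alpha'$ when quoting results. The coordinates are $q=(p^+,y)$, and $x^-=\xi_+$ is the momentum conjugate to $p^+$.

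At $x^+=0$ the Poincar\'e generators that are at most linear in the momenta, which we call kinematic, are
\begin{equation}
p^+\;,\quad p^i=\xi_0^i\;,\quad m^{i+}=y_0^ip^+\;,\quad m^{+-}=-p^+\xi_+\;,\quad
m^{ij}=y_0^i\xi_0^j-y_0^j\xi_0^i+s^{ij}\;,
\end{equation}
where $s^{ij}=\sum_{n\geq1}s_n^{ij}$ and $s_n^{ij}=y_n^i\xi_n^j-y_n^j\xi_n^i$. The others are
\begin{equation}
p^-=\frac{H}{p^+}\;,\qquad
m^{i-}=y_0^i\,p^--\xi_+\xi_0^i+\frac{s^{ij}\xi_0^j+\Lambda^i}{p^+}\;.
\label{boost}
\end{equation}
With $y_{-n}=y_n$, $\xi_{-n}=\xi_n$ and the usual oscillators $\alpha_n=(\xi_n-iny_n)/\sqrt2$, the last term contains
\begin{equation}
\Lambda^i=\frac i2\sum\frac{\alpha_l^i\,\alpha_m\cdot\alpha_n}{l}
=\frac1{4\sqrt2}\sum\left(y_l^i\,\xi_m\cdot\xi_n+\frac{2m}{l}\,\xi_l^i\,y_m\cdot\xi_n
-mn\,y_l^i\,y_m\cdot y_n\right).
\label{Lambda}
\end{equation}
The sums run over non-zero integers with $l+m+n=0$. The terms even in $y$ have cancelled under $(l,m,n)\to(-l,-m,-n)$. So $m^{i-}$, although cubic in the oscillators, is only quadratic in the momenta.

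We regularize by setting to zero the modes above some $N\geq1$. The resulting subspace is invariant under the flows of $p^-$ and of the kinematic generators. Every Poincar\'e relation therefore holds exactly at each $N$, with the one exception of $\{m^{i-},m^{j-}\}=0$.

We next need the stochastic generators. The time-symmetric average of $f=\frac12K(\xi)+T\cdot\xi+c$ over the forward and backward momenta $\nabla S\pm u$ is $C_f+\frac12\int\rho\,u\cdot Ku$. A kinematic generator thus receives no correction, and we represent it by $C_f$, denoted by the corresponding capital letter. A quadratic generator receives a correction that depends on $\rho$ alone. In order not to depend on a prescription, we write
\begin{equation}
P^-=C_{p^-}+Q\;,\qquad M^{i-}=C_{m^{i-}}+Q^i\;,
\label{gen}
\end{equation}
and allow $Q$ and $Q^i$ to be any local functionals. If the string is driven by a noise $h(p^+,y)$ acting on the transverse modes, section II gives
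\begin{equation}
Q=I_G+\int\rho\,\frac{w_h-e}{p^+}\;,\qquad G=\frac{h^2}{p^+}\;.
\label{noise}
\end{equation}
The matrix $G$ has no components along $p^+$, and the constant $e$ is a subtraction of zero-point energy.

We now fix $i$ and check the hypotheses of Result 1 for $f_A=p^-$ and $f_B=m^{i-}$. Writing $|\xi|^2=\sum_n\xi_n\cdot\xi_n$, we have
\begin{equation}
A(\xi)=\frac{|\xi|^2}{p^+}\;,\qquad
B(\xi)=\frac{y_0^i|\xi|^2+\tilde B(\xi)}{p^+}-2\xi_+\xi_0^i\;,
\label{AB}
\end{equation}
where $\frac12\tilde B(\xi)$ is the part of $s^{ij}\xi_0^j+\Lambda^i$ that is quadratic in $\xi$. The kernel of $A$ is the $p^+$ direction, which $B$ does not annihilate. This gives (H1), and also (H2) with $\Omega_0=\Omega$.

For (H3), note that $\tilde B$ is linear in $y$. Moreover $\{|\xi|^2,\tilde B(\xi)\}=0$, because $s^{ij}\xi_0^j+\Lambda^i$ commutes with $H$. If $\Delta$ is the transverse Laplacian, it follows that $[\Delta,\Delta_{\tilde B}]=2(\partial_c\tilde B^{ab})\partial_a\partial_b\partial_c=0$. The other terms give
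\begin{equation}
[\Delta_A,\Delta_B]=\left[\frac{\Delta}{p^+},\,\frac{y_0^i\Delta+\partial_0^i}{p^+}-2\partial_+\partial_0^i\right]
=\frac{2\Delta\partial_0^i}{(p^+)^2}-\frac{2\Delta\partial_0^i}{(p^+)^2}=0\;,
\end{equation}
with $\partial_n^i=\partial/\partial y_n^i$ and $\partial_+=\partial/\partial p^+$.

Result 1 therefore applies. For a noise, comparing the second derivatives of $\rho$ in the variations of (\ref{noise}) and (\ref{res1}) gives $h^2=\kappa\mathbf 1$. Since $h$ is non-negative, $h=\sqrt\kappa\,\mathbf 1$.

\medskip
\noindent\textbf{Result 2.} \emph{Let $D\geq3$ and $N\geq1$. If $\{M^{i-},P^-\}=0$ for one value of $i$, then $Q=\kappa I_A+\int\rho\,W(q)$ with $\kappa$ constant. If $Q$ comes from a noise $h(p^+,y)$, then $h=\hbar\,\mathbf 1$ for a constant $\hbar\geq0$.}

\medskip
For $\kappa=\hbar^2>0$, (\ref{corr}) shows that $\psi=\sqrt\rho\,e^{iS/\hbar}$ obeys a linear Schr\"odinger equation. In terms of the original amplitudes (\ref{scale}), the noise is uncorrelated between different modes and directions, and $\langle dx_n^i\,dx_n^i\rangle=2\nu_nd\tau$ (no sum) with
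\begin{equation}
\nu_0=\hbar\alpha'\;,\qquad \nu_n=2\hbar\alpha'\quad(n\geq1)\;.
\label{nu}
\end{equation}
For $\hbar=1$ these are the values of Ref.~\cite{SE}. When all modes are kept, (\ref{nu}) is the white noise
\begin{equation}
\langle dx^i(\sigma)\,dx^j(\sigma')\rangle=2\pi\hbar\alpha'\,\delta^{ij}\,\delta(\sigma-\sigma')\,d\tau\;.
\end{equation}

The effect does not rest on our treatment of $p^+$ as a coordinate. Suppose we discard $p^+$ and the zero mode, and ask only that the internal part $\Lambda^i$ of the boost be conserved. Then $A=\mathbf 1$, and (H3) holds as above. For $N\geq2$ the coefficient of $\xi_1^i\xi_2^i$ in (\ref{Lambda}) is a linear function of $y$ containing the term $3y_1^i/(2\sqrt2)$. So (H2) holds outside a hyperplane, and Result 1 again fixes the noise of all the oscillators up to one constant.

\subsection{Removal of the cutoff}

One may object that the algebra needs to hold only as $N\to\infty$, possibly with the help of divergent counterterms. We now show that this allows no further noises.

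For each $N$, let $P^-$ be given by (\ref{gen}) and (\ref{noise}), with a smooth noise $h_N$ and any constant $e_N$. Fix $i$, and let $Q^i=I_{K_N}+\int\rho\,c_N$, with an arbitrary smooth symmetric matrix $K_N$ and an arbitrary smooth function $c_N$. No convergence is asked of $e_N$, $K_N$ or $c_N$.

To compare different $N$, choose a background $\gamma$. This is any product probability measure on $(p^+,y_0,y_1,\dots)$ with a smooth positive density for each coordinate. Its marginal density on the modes up to $N$ is $\gamma_N$. We suppose that each row of $h_N$, extended by zeros, converges in $L^2(\gamma;\ell^2)$ to the corresponding row of an infinite matrix $h$. This includes every sequence of diffusion constants $\nu_n^i$, however it grows, as well as noises that depend on the shape of the string.

The test ensembles have $\rho\propto(1+f)^2\gamma_N$. Here $f>-1$ and $S$ are smooth, compactly supported functions of $(p^+,y_0,\dots,y_L)$, and $L\geq1$ is arbitrary but fixed as $N$ grows. At each $N$ we assume, as before, that the integrals converge and may be differentiated and integrated by parts. We require only that on every test ensemble
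\begin{equation}
\{M^{i-},P^-\}\to0\;,\qquad \{M^{+-},P^-\}+P^-\to0\;.
\label{weak}
\end{equation}

Both expressions are quadratic forms in $r=\sqrt\rho$. To find their leading terms, note that $\delta\rho=-\nabla\cdot(\rho X)$ means $\delta r=-X\cdot\nabla r-\frac12r\,\nabla\cdot X$. An integration by parts then gives
\begin{equation}
\int\rho\,X\cdot\nabla\frac{\delta I_K}{\delta\rho}
=\frac12\int\nabla r\cdot({\cal L}_XK)\nabla r-\frac12\int r\,\nabla r\cdot K\nabla(\nabla\cdot X)\;,
\end{equation}
where $({\cal L}_XK)^{ab}=X^c\partial_cK^{ab}-K^{cb}\partial_cX^a-K^{ac}\partial_cX^b$. Each expression in (\ref{weak}) thus has the form
\begin{equation}
{\cal D}(r,r)=\frac12\int\nabla r\cdot\Sigma\nabla r+(\hbox{terms linear in }r^2\hbox{ and }\nabla r^2)\;.
\end{equation}
For the first, (\ref{br}) gives $\Sigma={\cal L}_XK_N-{\cal L}_YG_N$. For the second, $\Sigma=G_N+p^+\partial_+G_N=\partial_+(h_N^2)$.

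For $|f|<1$, add the values of ${\cal D}$ on $(1\pm f)\sqrt{\gamma_N}$ and subtract twice its value on $\sqrt{\gamma_N}$. This shows that ${\cal D}(r,r)\to0$ for $r=f\sqrt{\gamma_N}$, and by homogeneity the restriction on $f$ can be dropped. By polarization the associated bilinear form also tends to zero on such functions. In that bilinear form, the lower-order terms depend on the two arguments only through their product. They cancel, together with all the potentials and the counterterms $e_N$ and $c_N$, in the combination
\begin{equation}
{\cal D}(q^ar,q^br)-{\cal D}(q^aq^br,r)=\frac12\int f^2\,\Sigma^{ab}\,\gamma_N\;,
\end{equation}
where $q^a$ and $q^b$ are among $p^+,y_0,\dots,y_L$.

Let a bar denote the average over the modes above $L$. As $\gamma$ is a product, this average commutes with derivatives in the remaining variables. Polarizing in $f$, we conclude that $\bar\Sigma^{ab}\to0$ in the sense of distributions, and all limits below are meant in this sense. We may take $S$ to be a polynomial, since only its values on the support of $f$ matter.

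From here on $a$ and $c$ are transverse indices of modes up to $L$, and $o$ is the index of $y_0^i$. Let $S$ be independent of $p^+$, and denote its derivatives by subscripts. From (\ref{AB}), $X^a=S_a/p^+$, $X^+=0$ and $Y^+=-S_o$. Put $k^a=\bar K_N^{a+}$ and $k^+=\bar K_N^{++}$, and let $\Gamma_N$ be the average of $h_N^2$, restricted to these modes. Our hypothesis on the rows implies that $\Gamma_N$ converges in $L^1$ to a matrix $\Gamma$. The first relation of (\ref{weak}) gives
\begin{equation}
p^+\bar\Sigma^{a+}=S_c\,\partial_ck^a+S_a\,\frac{k^+}{p^+}-S_{ac}\,k^c-\Gamma_N^{ac}\,S_{oc}\to0\;.
\label{sig}
\end{equation}
Linear functions $S$ yield
\begin{equation}
\partial_ck^a+\delta_{ac}\,k^+/p^+\to0\;,
\label{one}
\end{equation}
so the first two terms of (\ref{sig}) together tend to zero for every $S$. The choice $S=\frac12(\eta\cdot y)^2$ then yields
\begin{equation}
(\eta\cdot k)\,\eta+\eta_o\,\Gamma\eta\to0\;.
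\label{two}
\end{equation}

By (\ref{two}), $\Gamma\eta$ is parallel to $\eta$ whenever $\eta_o\neq0$. Hence $\Gamma=\lambda\mathbf 1$ for some function $\lambda$, and (\ref{two}) reduces to $k^a\to-\lambda\delta_{ao}$. Equation (\ref{one}) with $a=c\neq o$ now gives $k^+\to0$, and with $a=o$ it gives $\partial_c\lambda=0$ for all $c$. The second relation of (\ref{weak}) gives $\partial_+\lambda=0$.

So $\lambda$ is a constant $\hbar^2$. It is the mean square norm of row $o$ of $h$, and therefore does not depend on $L$. Letting $L\to\infty$, martingale convergence shows that the rows of $h$ are almost everywhere orthogonal and of norm $\hbar$. Thus $h$ is a bounded, symmetric, non-negative operator on $\ell^2$ whose square is $\hbar^2\mathbf 1$.

\medskip
\noindent\textbf{Result 3.} \emph{If the two relations (\ref{weak}) hold on the test ensembles of some background $\gamma$, for some choice of $e_N$, $K_N$ and $c_N$, then $h=\hbar\,\mathbf 1$ almost everywhere, for a constant $\hbar\geq0$.}

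\subsection{Lorentz invariance}

We turn to the full algebra for the generators (\ref{gen}), with $D\geq4$. Let $Q$ come from a noise that is not identically zero. More generally, $Q$ may be any local functional that exerts no force on a uniform ensemble, meaning that $\delta Q/\delta\rho$ is independent of $y$ wherever $\rho$ is locally constant. In that case we assume $\kappa>0$. We first impose, at each $N$, all the relations that hold in the truncated classical theory.

By Result 2, $Q=\hbar^2I_A+\int\rho\,W$, and under our assumptions $W$ depends only on $p^+$. The functional $C_{p^-}+\hbar^2I_A$ satisfies $\{M^{+-},P^-\}=-P^-$ by itself. This relation therefore requires $p^+\partial_+W=-W$, that is, $W=-e_N/p^+$. The last equation of (\ref{res1}), with (\ref{AB}), then gives
\begin{equation}
Q^i=\hbar^2I_B+\int\rho\left(-\frac{e_N\,y_0^i}{p^+}+c^i(p^+)\right).
\end{equation}
The $M^{i-}$ must form a vector under transverse rotations, which leave any function of $p^+$ unchanged. Hence $c^i=0$.

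By (\ref{corr}), all the generators are now expectation values of linear operators. These are the Weyl-ordered forms of the classical generators with $H$ replaced by $H-e_N$, because $\partial_a\partial_bB^{ab}=0$. Conversely, these operators do satisfy all the relations imposed so far. For $\{M^{i-},P^-\}$ this is Result 1. The other relations involve a kinematic generator, which has degree at most two in $(q,\xi)$, and for such functions Weyl ordering turns Poisson brackets exactly into commutators.

In $\Lambda^i$, Weyl ordering coincides with normal ordering, since a contraction of $\alpha_n$ with $\alpha_{-n}$ would require the third index in (\ref{Lambda}) to be zero. We have thus arrived at the standard light-cone operators, truncated at $N$, with intercept
\begin{equation}
\epsilon_N=\frac{e_N}{\hbar}-\frac{(D-2)N(N+1)}{4}\;.
\end{equation}

We hold $\hbar$ fixed and impose the remaining relation, $\{M^{i-},M^{j-}\}\to0$, on ensembles of finite level. For these, $\psi$ is a fixed polynomial in finitely many oscillator coordinates, with coefficients depending on $(p^+,y_0)$, multiplied by $\psi_0=\prod_{n=1}^N\exp(-n\,y_n\cdot y_n/2\hbar)$. The generators conserve the level. Once $N$ exceeds the highest level in $\psi$, the truncated and the full operators therefore act in the same way.

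We can then use the known commutator \cite{GGRT}, in the form given in section 2.3 of Ref.~\cite{GSW}. For $\hbar=1$ and intercept $\epsilon$ it reads
\begin{gather}
[\hat M^{i-},\hat M^{j-}]=-\frac1{(p^+)^2}\sum_{n\geq1}d_n\left(\alpha^i_{-n}\alpha^j_n-\alpha^j_{-n}\alpha^i_n\right),
\label{anom}\\
d_n=n\,\frac{26-D}{12}+\frac1n\left(\frac{D-26}{12}+2(1-\epsilon)\right).
\end{gather}
The operator in parentheses in (\ref{anom}) is $in\,s_n^{ij}$. The rescaling $(y,\xi_n,\xi_+)\to(\sqrt\hbar\,y,\sqrt\hbar\,\xi_n,\hbar\,\xi_+)$ restores $\hbar$, and we obtain, with $\epsilon=\epsilon_N$,
\begin{equation}
\{M^{i-},M^{j-}\}=-\hbar\sum_{n\geq1}n\,d_n\int\frac{\rho}{(p^+)^2}\left(y_n^i\,\partial_n^jS-y_n^j\,\partial_n^iS\right).
\label{defect}
\end{equation}
This tends to zero if $D=26$ and $\epsilon_N\to1$.

For the converse we need ensembles without nodes that isolate one term of the sum. For $i\neq j$ and $\varphi(p^+,y_0)>0$, take
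\begin{equation}
\psi=\varphi\left[1+(1+y_n^i)^2+i\,y_n^j\right]\psi_0\;.
\end{equation}
The real part is positive, so $S$ is smooth and single-valued. Only the $n$-th integral in (\ref{defect}) survives. It equals $4\hbar\int\varphi^2\psi_0^2\,(y_n^i)^2/(p^+)^2$, which is positive and, after normalization, independent of $N$. The case $n=1$ forces $\epsilon_N\to1$, and the case $n=2$ then forces $D=26$.

\medskip
\noindent\textbf{Result 4.} \emph{For $D\geq4$, in the class of theories just described, the Poincar\'e algebra holds if and only if $D=26$ and the generators are the expectation values of those of the first-quantized string, with intercept tending to one, for some $\hbar>0$.}

\medskip
For $D=3$ there is no relation of this last type, as Mezincescu and Townsend stressed \cite{MT}, but Results 2 and 3 still determine the noise. The value of $\hbar$ cannot be fixed by symmetry, because of the rescaling used above. The mass $M$ at level $\ell$ satisfies $\ell=1+\nu_0(M/\hbar)^2$. The diffusion constant of the zero mode is therefore the Regge slope of the resulting spectrum, in units where $\hbar=1$.

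\subsection{Correlation function}

The noises that we have excluded are otherwise consistent, as a simple example shows. Let $h$ be diagonal, with an arbitrary constant $h_n>0$ for the $n$-th mode. The dynamics is Hamiltonian, its energy is bounded below, and it is invariant under transverse rotations and translations. Product ensembles remain products, and each factor obeys a Schr\"odinger equation with its own Planck constant $h_n$.

In the ground state, the $n$-th oscillator has density proportional to $\exp(-n\,y_n\cdot y_n/h_n)$ and $v=0$. By (\ref{kin}), $v_+=-ny_n$. This is an Ornstein--Uhlenbeck process, and with $\nu_n=2\alpha'h_n$ it gives
\begin{equation}
\sum_{i}\sum_{n\geq1}\langle x_n^i(\tau)\,x_n^i(\tau')\rangle
=(D-2)\sum_{n\geq1}\frac{\nu_n}{n}\,e^{-n|\tau-\tau'|}\;.
\end{equation}
The decay rates are those of the quantum string for every choice of the $\nu_n$. It is Lorentz invariance, through (\ref{nu}), that makes the weights proportional to $1/n$. For $\hbar=1$ one then has the correlation function of Ref.~\cite{SE}.

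\section{Conclusion}

Santos and Escobar showed that one choice of noise reproduces the first-quantized open string. We have shown that Lorentz invariance forces this choice, up to the overall scale that we call $\hbar$. The conclusion covers noises that are correlated between modes or depend on the configuration, and it survives when the algebra is imposed only after the cutoff is removed. At each finite cutoff it extends to all local functionals of the density. In particular, a thermal term $\int\rho\ln\rho$ or a higher-derivative correction to the quantum potential is incompatible with a conserved boost.

Some limits should be kept in view. The corrections that we classify are local in configuration space and independent of $S$. The classification to arbitrary derivative order assumes conservation at each cutoff, and we have proved the version without that assumption only for noises. The critical dimension enters through the known commutator (\ref{anom}); the new part is that the theory must be the one to which that commutator applies. Lorentz invariance has meant here, as in Ref.~\cite{SE}, the algebra of the generators, and we make no claim about the transformation of individual paths. Finally, we have worked with positive densities and single-valued $S$, so the question of the quantization of circulation around nodes \cite{Wallstrom,KM} is not addressed.

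\begin{thebibliography}{99}

\bibitem{GGRT} P. Goddard, J. Goldstone, C. Rebbi and C. B. Thorn, Nucl. Phys. B \textbf{56}, 109 (1973).

\bibitem{GSW} M. B. Green, J. H. Schwarz and E. Witten, \emph{Superstring Theory}, Vol. 1 (Cambridge University Press, 1987).

\bibitem{Nelson} E. Nelson, Phys. Rev. \textbf{150}, 1079 (1966); \emph{Quantum Fluctuations} (Princeton University Press, 1985).

\bibitem{SE} L. F. Santos and C. O. Escobar, \emph{Stochastic motion of an open bosonic string}, arXiv:quant-ph/9806044.

\bibitem{DG} D. Dohrn and F. Guerra, Phys. Rev. D \textbf{31}, 2521 (1985).

\bibitem{HR} M. J. W. Hall and M. Reginatto, J. Phys. A \textbf{35}, 3289 (2002).

\bibitem{Parwani} R. R. Parwani, \emph{Common axioms for inferring classical ensemble dynamics and quantum theory}, arXiv:quant-ph/0506005.

\bibitem{Dunkley} J. R. Dunkley, \emph{The converse Madelung question}, arXiv:2511.03552.

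\bibitem{Svet} G. Svetlichny, \emph{On linearity of separating multi-particle differential Schr\"odinger operators for identical particles}, arXiv:quant-ph/0308001.

\bibitem{Salcedo} L. L. Salcedo, \emph{Statistical consistency of quantum-classical hybrids}, arXiv:1201.4237.

\bibitem{GM} F. Guerra and L. M. Morato, Phys. Rev. D \textbf{27}, 1774 (1983).

\bibitem{Hall} M. J. W. Hall, \emph{Consistent classical and quantum mixed dynamics}, arXiv:0804.2505.

\bibitem{Marra} F. Guerra and R. Marra, Phys. Rev. D \textbf{28}, 1916 (1983).

\bibitem{ZS} V. E. Zakharov and E. I. Schulman, Physica D \textbf{1}, 192 (1980).

\bibitem{MT} L. Mezincescu and P. K. Townsend, \emph{Anyons from strings}, arXiv:1008.2334.

\bibitem{Wallstrom} T. C. Wallstrom, Phys. Rev. A \textbf{49}, 1613 (1994).

\bibitem{KM} B. Khesin and K. Modin, \emph{Madelung hydrodynamics and Poisson geometry of wave functions}, arXiv:2607.01024.

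\end{thebibliography}

\end{document}
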